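\documentclass[oneside,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathptmx,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\CE}{\overline{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
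\newcommand{\anglim}{\angle\lim}
\newcommand{\Step}[1]{\medskip\noindent\textsc{Step #1.}}
\newcommand{\Case}[2]{\medskip\noindent\textsc{Case #1:} #2.}

\begin{document}

\title[Simultaneous linearization without univalence]{Simultaneous linearization and commutativity of holomorphic self-maps without univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the work of C.C.\,Cowen (1984) it has been known that two commuting non-elliptic self-maps of the unit disc are semiconjugated to translations by a single holomorphic function. Contreras, D\'{\i}az-Madrigal and Gumenyuk (2026) proved the converse for parabolic self-maps with the same Denjoy\,--\,Wolff point, under a univalence assumption on this function, and asked whether the assumption is needed. We show that it is not. In fact, an arbitrary family of non-elliptic self-maps is commutative if and only if it has a common boundary regular fixed point and admits simultaneous linearization. More generally, two self-maps with a common boundary regular fixed point commute as soon as some map with discrete fibres semiconjugates them to commuting injections of a set. For parabolic self-maps modelled by automorphisms of a Riemann surface, we prove that even the commutativity of the models is automatic, unless they are affine maps of the plane that are not both isometries. An example shows that the word ``regular'' cannot be omitted.
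\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which pairs of holomorphic self-maps of the unit disc $\D$ commute? Two necessary conditions are classical for non-elliptic self-maps, that is, for those without fixed points in~$\D$. The first is due to Heins~\cite{Heins} and Behan~\cite{Behan}: commuting self-maps $\varphi$ and $\psi$ share a boundary fixed point at which both have finite angular derivative. Unless they are hyperbolic automorphisms, they even have the same Denjoy\,--\,Wolff point. The second is due to Cowen~\cite{Cowen84}: the system of Abel equations
\begin{equation}\label{EQ_SL}
 h\circ\varphi=h+c_1,\qquad h\circ\psi=h+c_2
\end{equation}
has a holomorphic solution $h:\D\to\C$ for some $(c_1,c_2)\ne(0,0)$. One says that $\varphi$ and~$\psi$ admit \textsl{simultaneous linearization}. For later developments of Cowen's approach, see e.g.\ \cite{BisiGentili,ArosioBracci} and \cite[Section~4.10]{Abate}.

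It is natural to ask whether the two conditions together are sufficient. From \eqref{EQ_SL} one gets $h\circ\varphi\circ\psi=h\circ\psi\circ\varphi$, and the problem is to cancel~$h$. A solution to Abel's equation can be perturbed by any periodic function of the Koenigs function, so it may be very far from injective near the Denjoy\,--\,Wolff point.

The strongest results we know of in this direction are due to Contreras, D\'{\i}az-Madrigal and Gumenyuk. Suppose that $\varphi$ and $\psi$ satisfy \eqref{EQ_SL} and have the same Denjoy\,--\,Wolff point $\tau\in\partial\D$. These authors showed that $\varphi$ and $\psi$ commute if one of them is hyperbolic \cite[Remark~4.27]{II}, and also if $\varphi$ is parabolic of zero hyperbolic step and $h$ is its Koenigs function \cite[Theorem~4.1]{I}. For a general parabolic pair, they reached the same conclusion assuming that $h$ is univalent in a domain isogonal at~$\tau$ \cite[Theorem~4.2]{II}, or at least in hyperbolic discs of a fixed radius whose centres tend to $\tau$ non-tangentially \cite[Addendum~4.26]{II}. Whether univalence can be dispensed with altogether is left open in the discussion following \cite[Theorem~4.2]{II}. For families, they proved that commutativity is equivalent to simultaneous linearizability provided that one member is parabolic of positive hyperbolic step and is already known to commute with all the others \cite[Theorem~4.11]{II}.

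We remove these restrictions. By Theorem~\ref{TH_main}, a family of non-elliptic self-maps is commutative if and only if its members have a common boundary regular fixed point and can be linearized simultaneously. Nothing is required of $h$ beyond being non-constant, and the common fixed point is not assumed to be a Denjoy\,--\,Wolff point. The reason turns out to be unrelated to translations. Theorem~\ref{TH_lift} gives the same conclusion for the system
\begin{equation}\label{EQ_semi}
 h\circ\varphi=\alpha\circ h,\qquad h\circ\psi=\beta\circ h,
\end{equation}
where $\alpha$ and $\beta$ are commuting injective self-maps of an arbitrary set and $h$ is any map with discrete fibres. In particular, two composition operators whose symbols have a common boundary regular fixed point commute as soon as they have one non-constant eigenfunction in common.

In the parabolic case we do not try to control $h$ near~$\tau$. Instead, we conjugate $\psi$ by high iterates of an auxiliary self-map $\chi$, which moves the problem to a compact part of the disc, where discreteness of the fibres suffices. This way of using discreteness is modelled on a classical argument for M\"obius groups, see \cite[Section~5.1]{Beardon}, and the idea of taking a composition of the given maps for $\chi$ is Cowen's~\cite{Cowen84}. The new point is Proposition~\ref{PR_renorm}: for \emph{any} two parabolic self-maps with the same Denjoy\,--\,Wolff point, one of the choices $\chi=\varphi\circ\psi$, $\chi=\varphi\circ\psi\circ\psi$ makes a subsequence of the conjugates converge to a translation in the Koenigs coordinate of~$\chi$.

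Section~\ref{S_prelim} contains the background. The main results are stated and proved in Section~\ref{S_main}. In Section~\ref{S_noncomm} we show that for parabolic self-maps and automorphisms $\alpha,\beta$ of a Riemann surface, the assumption $\alpha\circ\beta=\beta\circ\alpha$ can be dropped as well, apart from one exceptional situation. The Appendix contains two examples concerning sharpness. The second of them exhibits two parabolic self-maps that admit simultaneous linearization and have a common boundary fixed point, but do not commute.

\section{Preliminaries and auxiliary results}\label{S_prelim}

A general reference for this section is~\cite{Abate}.

\subsection{Notation}
We write $\UH:=\{w:\Im w>0\}$, $\CE:=\C\cup\{\infty\}$ and $\N_0:=\N\cup\{0\}$. The set of holomorphic self-maps of a domain $D$ is denoted by $\Hol(D)$, and $\varphi^{\circ n}$ is the $n$-th iterate of~$\varphi$. By $\rho$ we denote the hyperbolic distance in $\UH$ induced by $|dw|/\Im w$, as well as the corresponding distance in~$\D$. Convergence of holomorphic functions is understood to be locally uniform.

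A map $h$ from a domain $D$ into a set has \textsl{discrete fibres} if no set $h^{-1}(x)$ has an accumulation point in~$D$. Every non-constant holomorphic map into a complex manifold has this property.

\subsection{Boundary fixed points}
A point $\xi\in\partial\D$ is a \textsl{boundary fixed point} of $\varphi\in\Hol(\D)$ if $\varphi$ has angular limit $\xi$ at~$\xi$. It is \textsl{regular} if the angular derivative $\varphi'(\xi)$ is finite. The iterates of a non-elliptic self-map converge to a boundary regular fixed point~$\tau$, its \textsl{Denjoy\,--\,Wolff point}. The self-map is \textsl{hyperbolic} if $\varphi'(\tau)<1$ and \textsl{parabolic} if $\varphi'(\tau)=1$.

In the proofs we pass to $\UH$ and place the fixed point at~$\infty$. By the Julia\,--\,Wolff\,--\,Carath\'eodory Theorem, for each $\varphi\in\Hol(\UH)$ there is $a_\varphi\in[0,+\infty)$ such that
\begin{equation}\label{EQ_JWC}
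 \Im\varphi(w)\ge a_\varphi\Im w\qquad\text{and}\qquad \varphi(tw)/t\to a_\varphi w\quad\text{as }t\to+\infty.
\end{equation}
The point $\infty$ is a boundary regular fixed point exactly when $a_\varphi>0$, and for two such self-maps $a_{\varphi\circ\psi}=a_\varphi a_\psi$. If $a_\varphi>1$, then $\varphi$ is hyperbolic. If $a_\varphi=1$ and $\varphi\ne\id$, then $\varphi$ is parabolic. In both cases $\infty$ is the Denjoy\,--\,Wolff point.

We use Lindel\"of's Theorem in the following form: if a bounded holomorphic function in $\D$ or $\UH$ tends to $L$ along a path that converges to a boundary point, then it has angular limit $L$ at that point.

By \eqref{EQ_JWC}, the next standard lemma applies to $\varphi-\id$ whenever $\varphi$ is parabolic with Denjoy\,--\,Wolff point~$\infty$.

\begin{lemma}\label{LM_Pick}
Let $q\not\equiv0$ be holomorphic in $\UH$ with $\Im q\ge0$. Then $q$ has a holomorphic logarithm with imaginary part in $[0,\pi]$, and for all $w,w'\in\UH$,
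\begin{gather*}
 |q'(w)|\le\frac{\Im q(w)}{\Im w},\qquad |\log q(w)-\log q(w')|\le\rho(w,w'),\\
 \Im q(w)\le e^{\rho(w,w')}\Im q(w').
\end{gather*}
\end{lemma}
\begin{proof}
This is trivial if $q$ is a real constant. Otherwise $q(\UH)\subset\UH$, and the first inequality is the Schwarz\,--\,Pick Lemma. It bounds both $|(\log q)'|$ and $|\nabla\log\Im q|$ by $1/\Im w$. Integration along a geodesic gives the other two inequalities.
\end{proof}

\subsection{Commuting self-maps}
We follow the terminology of~\cite{II}.

\begin{definition}
A family $\mathcal F\subset\Hol(\D)$ of non-elliptic self-maps \textsl{admits simultaneous linearization} if there are a holomorphic $h:\D\to\C$ and constants $c(\psi)\in\C$, not all zero, with $h\circ\psi=h+c(\psi)$ for all $\psi\in\mathcal F$.
\end{definition}

Such a function $h$ is necessarily non-constant. The known necessary conditions for commutativity can be summarized as follows.

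\begin{theorem}[\cite{Heins,Behan,Cowen84,I,II}]\label{TH_known}
Let $\mathcal F\subset\Hol(\D)$ be a non-empty family of pairwise commuting non-elliptic self-maps. Then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item either all members of $\mathcal F$ have the same Denjoy\,--\,Wolff point, or they are hyperbolic automorphisms with the same fixed points;
\item $\mathcal F$ admits simultaneous linearization.
\end{enumerate}
\end{theorem}

Assertion~(1) is due to Heins and Behan. For~(2), fix $\varphi\in\mathcal F$. If $\varphi$ is hyperbolic, the assertion follows from Cowen's work, as explained in \cite[Section~3]{III}. If $\varphi$ is parabolic, it follows from \cite[Theorem~4.1]{I} or from \cite[Theorem~4.11]{II}, according as the hyperbolic step of $\varphi$ is zero or positive.

\subsection{Normalized iterates}
For parabolic self-maps we need the classical construction of the Koenigs function.

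\begin{theorem}[\cite{Pom79,BakerPom,Cowen81}]\label{TH_Koenigs}
Let $\chi\in\Hol(\UH)$ be parabolic with Denjoy\,--\,Wolff point~$\infty$. Put
\begin{equation}\label{EQ_notation}
 z_n:=\chi^{\circ n}(i),\qquad d_n:=z_{n+1}-z_n,\qquad \sigma_n:=\frac{\chi^{\circ n}-z_n}{d_n}.
\end{equation}
Then $(\sigma_n)$ converges to a holomorphic function $\sigma$ satisfying $\sigma\circ\chi=\sigma+1$. Up to an additive constant, $\sigma$ is the Koenigs function of~$\chi$. In particular,
$$
 S:=\bigcup_{m\in\N_0}\big(\sigma(\UH)-m\big)
$$
is either $\C$ or a half-plane bounded by a horizontal line.
\end{theorem}

See also \cite{PC-uniq} and \cite[Section~4.6]{Abate}. For positive hyperbolic step, Pommerenke works with $g_n:=(\chi^{\circ n}-\Re z_n)/\Im z_n$. The formulation above follows from his because $\sigma_n=(g_n-g_n(z_0))/(g_n(z_1)-g_n(z_0))$. It allows us to treat zero and positive hyperbolic step together.

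\begin{lemma}\label{LM_shift}
In the notation of Theorem~\ref{TH_Koenigs}, as $n\to\infty$ we have
$$
 \frac{\chi^{\circ(n-m)}-z_n}{d_n}\to\sigma-m\quad\text{for each }m\in\N_0,\qquad\text{and}\qquad\frac{\Im d_n}{\Im z_n}\to0.
$$
\end{lemma}
\begin{proof}
Since $\sigma(z_j)=j$ for all $j\in\N_0$, the first assertion follows from the identity
$$
 \frac{\chi^{\circ(n-m)}-z_n}{d_n}=\frac{\sigma_{n-m}-\sigma_{n-m}(z_m)}{\sigma_{n-m}(z_{m+1})-\sigma_{n-m}(z_m)}.
$$
Evaluating at $i$, we get $z_{n-m}=z_n-md_n+o(|d_n|)$. Moreover, $|d_n|=O(\Im z_n)$ because $\rho(z_n,z_{n+1})\le\rho(z_0,z_1)$. Hence $0<\Im z_{n-m}=\Im z_n-m\Im d_n+o(\Im z_n)$, so that $\limsup\Im d_n/\Im z_n\le1/m$ for every $m\in\N$. Finally, $\Im d_n\ge0$ by~\eqref{EQ_JWC}.
\end{proof}

When the angular derivative differs from $1$, we use the following two results instead.

\begin{theorem}\label{TH_Valiron}
Let $\varphi\in\Hol(\UH)$ and $a:=a_\varphi$.
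\begin{enumerate}[label={\rm(\arabic*)}]
\item {\rm(Valiron \cite{Valiron}, see also \cite{BPC})} If $a>1$, then $\varphi^{\circ n}/|\varphi^{\circ n}(i)|$ converges to a non-constant self-map of~$\UH$.
\item {\rm(Poggi-Corradini \cite{PC})} If $0<a<1$, then there is $\Psi\in\Hol(\UH)$ such that $\varphi(\Psi(w))=\Psi(aw)$ for all $w\in\UH$,
$$
 \anglim_{w\to\infty}\Psi(w)=\infty\qquad\text{and}\qquad\anglim_{w\to\infty}\Arg\frac{\Psi(w)}{w}=0.
$$
\end{enumerate}
\end{theorem}

\section{Simultaneous linearization and commutativity}\label{S_main}

\subsection{Statement of main results}

\begin{theorem}\label{TH_main}
For a non-empty family $\mathcal F\subset\Hol(\D)$ of non-elliptic self-maps, the following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item any two members of $\mathcal F$ commute;
\item the members of $\mathcal F$ have a common boundary regular fixed point, and $\mathcal F$ admits simultaneous linearization;
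\item any two members $\varphi,\psi$ of $\mathcal F$ have a common boundary regular fixed point and satisfy \eqref{EQ_SL} with some non-constant holomorphic $h:\D\to\C$ and some $c_1,c_2\in\C$.
\end{enumerate}
In particular, two parabolic self-maps commute if and only if they have the same Denjoy\,--\,Wolff point and admit simultaneous linearization.
\end{theorem}

In~(c), the fixed point and the function $h$ may depend on the pair, and $c_1=c_2=0$ is allowed. The implication (a)$\Rightarrow$(b) is Theorem~\ref{TH_known}. What is new is (c)$\Rightarrow$(a), which is a special case of the next theorem. There the self-maps may also be elliptic, and $h$ need not even be continuous.

\begin{theorem}\label{TH_lift}
Let $\varphi,\psi\in\Hol(\D)$ have a common boundary regular fixed point. Let $X$ be a set, let $\alpha,\beta:X\to X$ be commuting injective maps, and let $h:\D\to X$ be a map with discrete fibres such that
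$$
 h\circ\varphi=\alpha\circ h\qquad\text{and}\qquad h\circ\psi=\beta\circ h.
$$
Then $\varphi\circ\psi=\psi\circ\varphi$.
\end{theorem}

\begin{remark}
Theorem~\ref{TH_lift} becomes false, already for parabolic self-maps, if we drop the commutativity of $\alpha$ and~$\beta$, their injectivity, or the discreteness of the fibres; see Example~\ref{EX_affine}. Both theorems become false if the word ``regular'' is omitted; see Example~\ref{EX_tree}.
\end{remark}

We record two consequences. The first concerns Schr\"oder's equation, that is, eigenfunctions of composition operators.

\begin{corollary}\label{CR_eigen}
Let $\varphi,\psi\in\Hol(\D)$ have a common boundary regular fixed point. If a non-constant meromorphic function $f$ in $\D$ satisfies $f\circ\varphi=\lambda f$ and $f\circ\psi=\mu f$ for some $\lambda,\mu\in\C$, then $\varphi$ and $\psi$ commute.
\end{corollary}

For $\xi\in\partial\D$ and a non-constant holomorphic $h:\D\to\C$, let $\mathcal S(h,\xi)$ be the set of all $\psi\in\Hol(\D)$ such that $\xi$ is a boundary regular fixed point of $\psi$ and $h\circ\psi-h$ is constant.

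\begin{corollary}\label{CR_maximal}
Each $\mathcal S(h,\xi)$ is an abelian semigroup. Every maximal abelian subsemigroup of $\Hol(\D)$ that contains a non-elliptic self-map is of this form.
\end{corollary}

\subsection{Auxiliary statements and proofs}
The following proposition is the main step. It involves no relation between the two self-maps other than their common Denjoy\,--\,Wolff point.

\begin{proposition}\label{PR_renorm}
Let $\varphi,\psi\in\Hol(\UH)$ be parabolic with Denjoy\,--\,Wolff point~$\infty$. Then there exist $k\in\{1,2\}$, an infinite set $N\subset\N$ and $c\in\C$ such that $\chi:=\varphi\circ\psi^{\circ k}$ is parabolic with Denjoy\,--\,Wolff point $\infty$ and, in the notation of Theorem~\ref{TH_Koenigs},
\begin{equation}\label{EQ_renorm}
 \frac{\psi\circ\chi^{\circ n}-z_n}{d_n}\to\sigma+c\qquad\text{as }N\ni n\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
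Put $p:=\varphi-\id$, $q:=\psi-\id$ and $r_k:=\varphi\circ\psi^{\circ k}-\id$ for $k=1,2$. Lemma~\ref{LM_Pick} applies to $p$ and~$q$. Since neither $\varphi$ nor $\psi$ decreases the imaginary part,
\begin{equation}\label{EQ_Im}
 0\le\Im q\le\Im r_k\quad\text{in }\UH.
\end{equation}

\Step{1} \emph{For at least one $k\in\{1,2\}$, the ratio $r_k(iy)/q(iy)$ does not tend to $0$ as $y\to+\infty$.}

By \eqref{EQ_JWC}, $\psi^{\circ j}(iy)/y\to i$ for each $j\in\N_0$, and so $\rho(\psi^{\circ j}(iy),iy)\to0$. Using the second inequality of Lemma~\ref{LM_Pick}, we obtain
\begin{align*}
 r_k(iy)&=\sum_{j=0}^{k-1}q\big(\psi^{\circ j}(iy)\big)+p\big(\psi^{\circ k}(iy)\big)\\
 &=\big(k+o(1)\big)q(iy)+\big(1+o(1)\big)p(iy).
\end{align*}
Thus $r_k(iy)/q(iy)\to0$ implies $p(iy)/q(iy)\to-k$. This cannot happen for two different values of~$k$.

Fix $k$ as in Step~1, and write $\chi:=\varphi\circ\psi^{\circ k}$ and $r:=r_k$. Then $r\not\equiv0$ and $a_\chi=1$, so $\chi$ is parabolic with Denjoy\,--\,Wolff point~$\infty$. Note that $d_n=r(z_n)$.

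\Step{2} \emph{The sequence $r(z_n)/q(z_n)$ does not tend to~$0$.}

With the logarithms of Lemma~\ref{LM_Pick}, let $F:=\exp\frac12(\log r-\log q)$. Then
$$
 F^2=r/q,\qquad \Re F\ge0,\qquad |F(w)|\le e^{\rho(w,w')}|F(w')|\quad\text{for all }w,w'\in\UH.
$$
Let $\Gamma$ be the path formed by the geodesic segments from $z_n$ to $z_{n+1}$, $n\in\N_0$. Their lengths do not exceed $\rho(z_0,z_1)$, and $z_n\to\infty$, so $\Gamma$ converges to~$\infty$. If $F(z_n)\to0$, then $F\to0$ along~$\Gamma$. Lindel\"of's Theorem, applied to the bounded function $F/(1+F)$, then gives $F(iy)\to0$. This contradicts the choice of~$k$.

\Step{3} \emph{Conclusion.}

Let $Q_n:=(q\circ\chi^{\circ n})/d_n$, so that the left-hand side of \eqref{EQ_renorm} is $\sigma_n+Q_n$. We have $Q_n(i)=q(z_n)/r(z_n)$. By Step~2, these numbers converge to some $c\in\C$ along an infinite set $N\subset\N$.

Next, $Q_n'=(q'\circ\chi^{\circ n})\,\sigma_n'$. Since $\rho(\chi^{\circ n}(z),z_n)\le\rho(z,i)$, inequality \eqref{EQ_Im} and Lemma~\ref{LM_Pick}, applied to $q$, $r$ and~$\id$, give
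$$
 \big|q'(\chi^{\circ n}(z))\big|\le\frac{\Im q(\chi^{\circ n}(z))}{\Im\chi^{\circ n}(z)}\le\frac{\Im r(\chi^{\circ n}(z))}{\Im\chi^{\circ n}(z)}\le e^{2\rho(z,i)}\,\frac{\Im d_n}{\Im z_n}.
$$
By Lemma~\ref{LM_shift}, the right-hand side tends to $0$ locally uniformly. As $\sigma_n'\to\sigma'$, we get $Q_n'\to0$. Therefore $Q_n\to c$ along~$N$, which proves~\eqref{EQ_renorm}.
\end{proof}

The next lemma says, in effect, that suitable branches of $(\chi^{\circ(n-m)})^{-1}\circ\psi\circ\chi^{\circ n}$ converge inside~$\UH$, and that the limit commutes with~$\chi$.

\begin{lemma}\label{LM_pullback}
In the setting of Proposition~\ref{PR_renorm}, there exist $m\in\N_0$, an open disc $U\subset\UH$ and a non-constant holomorphic map $g:U\to\UH$ with the following property. For every $z\in U$ and $j\in\{0,1\}$ there are points $\zeta_n\in\UH$, defined for all large $n\in N$, such that
\begin{equation}\label{EQ_pullback}
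 \psi\big(\chi^{\circ(n+j)}(z)\big)=\chi^{\circ(n-m)}(\zeta_n)\qquad\text{and}\qquad\zeta_n\to\chi^{\circ j}(g(z)).
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ is the plane or a half-plane, there is $w\in S$ with $w+c\in S$. Choose $l\in\N_0$ with $w+l\in\sigma(\UH)$. Since $w+l+c\in S$, we can then choose $m\in\N_0$ with $w+l+c+m\in\sigma(\UH)$. Thus the open sets $\sigma(\UH)+c+m$ and $\sigma(\UH)$ intersect. Their intersection contains a point that is not a critical value of~$\sigma$. Using a branch of $\sigma^{-1}$ near this point, we obtain a disc $U$ and a non-constant holomorphic $g:U\to\UH$ with $\sigma\circ g=\sigma+c+m$.

Fix $z\in U$ and $j\in\{0,1\}$. By Lemma~\ref{LM_shift} and \eqref{EQ_renorm}, the functions
$$
 \zeta\mapsto\frac{\chi^{\circ(n-m)}(\zeta)-\psi\big(\chi^{\circ n}(\chi^{\circ j}(z))\big)}{d_n}
$$
converge along $N$ to $\zeta\mapsto\sigma(\zeta)-m-\sigma(z)-j-c$. This limit is non-constant and vanishes at $\zeta=\chi^{\circ j}(g(z))$. Hurwitz's Theorem provides the points~$\zeta_n$.
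\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_lift}]
We pass to $\UH$ and assume that the common fixed point is~$\infty$. We may also assume that neither self-map is the identity.

\Case{1}{$a_\varphi=a_\psi=1$}
Both self-maps are parabolic with Denjoy\,--\,Wolff point~$\infty$. Take $k,\chi,N$ from Proposition~\ref{PR_renorm} and $m,U,g$ from Lemma~\ref{LM_pullback}. The map $\theta:=\alpha\circ\beta^{\circ k}$ is injective, commutes with~$\beta$, and satisfies $h\circ\chi=\theta\circ h$.

Fix $z\in U$ and $j\in\{0,1\}$. Applying $h$ to the equality in \eqref{EQ_pullback}, we get
$$
 \theta^{\circ(n-m)}\big(h(\zeta_n)\big)=\beta\circ\theta^{\circ(n+j)}\big(h(z)\big)=\theta^{\circ(n-m)}\Big(\beta\circ\theta^{\circ(m+j)}\big(h(z)\big)\Big).
$$
Hence $h(\zeta_n)=\beta\circ\theta^{\circ(m+j)}(h(z))$, which does not depend on~$n$. So the points $\zeta_n$ lie in one fibre of $h$ and converge in~$\UH$. It follows that $\zeta_n=\chi^{\circ j}(g(z))$ for all large $n\in N$. Using this for $j=1$ and for $j=0$, we see that for all large $n\in N$,
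$$
 \psi\circ\chi\big(\chi^{\circ n}(z)\big)=\chi^{\circ(n-m+1)}\big(g(z)\big)=\chi\circ\psi\big(\chi^{\circ n}(z)\big).
$$

Let $Z$ be the set where $\psi\circ\chi$ and $\chi\circ\psi$ agree. We have shown that $U$ is covered by the sets $(\chi^{\circ n})^{-1}(Z)$, $n\in\N$. Since each $\chi^{\circ n}$ has countable fibres, $Z$ is uncountable. By the Identity Principle, $\psi\circ\chi=\chi\circ\psi$, that is,
$$
 \psi\circ\varphi\circ\psi^{\circ k}=\varphi\circ\psi\circ\psi^{\circ k}.
$$
Thus $\psi\circ\varphi=\varphi\circ\psi$ on the open set $\psi^{\circ k}(\UH)$, and hence everywhere.

\Case{2}{one of $a_\varphi$, $a_\psi$ differs from~$1$}
By symmetry, we may assume that $a:=a_\varphi\ne1$. Here we adapt the argument of \cite[Addendum~4.26 and Remark~4.27]{II}, which rests on the closeness of $\varphi\circ\psi$ and $\psi\circ\varphi$ near the fixed point.

We first find non-constant maps $P_n,P\in\Hol(\UH)$, numbers $t_n\to+\infty$ and a map $H:\UH\to X$ with discrete fibres such that $P_n/t_n\to P$ and
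\begin{equation}\label{EQ_fibres}
 h(P_n(z))=h(P_n(\zeta))\quad\Longrightarrow\quad H(z)=H(\zeta).
\end{equation}
If $a>1$, take $P_n:=\varphi^{\circ n}$, $t_n:=|P_n(i)|$ and $H:=h$. The convergence is Theorem~\ref{TH_Valiron}\,(1), and \eqref{EQ_fibres} holds because $h\circ P_n=\alpha^{\circ n}\circ h$ and $\alpha$ is injective.

If $a<1$, take $\Psi$ from Theorem~\ref{TH_Valiron}\,(2), and put $P_n(w):=\Psi(a^{-n}w)$, $t_n:=|P_n(i)|$ and $H:=h\circ\Psi$. The fibres of $H$ are discrete because $\Psi$ is holomorphic and non-constant. Since $\varphi^{\circ n}\circ P_n=\Psi$, we have $H=\alpha^{\circ n}\circ h\circ P_n$, which gives~\eqref{EQ_fibres}. Furthermore, $P_n(i)/t_n\to i$, so the sequence $(P_n/t_n)$ is relatively compact in $\Hol(\UH)$. Each of its limits $P$ satisfies $P(i)=i$ and $\Arg(P(w)/w)\equiv0$. Hence $P_n/t_n\to P:=\id$.

Now let $f_1:=\varphi\circ\psi$, $f_2:=\psi\circ\varphi$ and $b:=a_\varphi a_\psi>0$. Then $h\circ f_1=h\circ f_2$, and both $f_1(t_nw)/t_n$ and $f_2(t_nw)/t_n$ converge to $bw$ by~\eqref{EQ_JWC}. Fix $z\in\UH$. By Hurwitz's Theorem, for large $n$ there are points $v_n\to P(z)/b$ with
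$$
 f_1(t_nv_n)=P_n(z).
$$
Then $f_2(t_nv_n)/t_n\to P(z)$. A second application of Hurwitz's Theorem gives points $\zeta_n\to z$ with
$$
 f_2(t_nv_n)=P_n(\zeta_n).
$$
By \eqref{EQ_fibres}, $H(\zeta_n)=H(z)$, and so $\zeta_n=z$ for large~$n$. For such $n$, the point $t_nv_n$ belongs to the set $Z$ where $f_1$ and $f_2$ agree, and $P_n(z)\in f_1(Z)$. Thus the sets $P_n^{-1}(f_1(Z))$, $n\in\N$, cover~$\UH$. As in Case~1, $Z$ is uncountable, and $f_1=f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
By Theorem~\ref{TH_known}, (a) implies~(b), and clearly (b) implies~(c). To deduce (a) from~(c), apply Theorem~\ref{TH_lift} with $X:=\C$, $\alpha(u):=u+c_1$ and $\beta(u):=u+c_2$. The last assertion follows from this equivalence and Theorem~\ref{TH_known}\,(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_eigen}]
Since $f$, $\varphi$ and $\psi$ are non-constant, $\lambda\mu\ne0$. Apply Theorem~\ref{TH_lift} with $X:=\CE$, $h:=f$, $\alpha(u):=\lambda u$ and $\beta(u):=\mu u$.
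\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_maximal}]
The set $\mathcal S(h,\xi)$ is closed under composition, and it is abelian by Theorem~\ref{TH_lift}. Let $\mathcal A$ be a maximal abelian subsemigroup containing a non-elliptic self-map~$\varphi$. If some $\psi\in\mathcal A\setminus\{\id\}$ had a fixed point in~$\D$, this point would be unique, and hence fixed by~$\varphi$. So all members of $\mathcal A\setminus\{\id\}$ are non-elliptic. By Theorem~\ref{TH_main}, $\mathcal A\subset\mathcal S(h,\xi)$ for some $h$ and~$\xi$. Maximality gives equality.
\end{proof}

\section{Case of non-commuting models}\label{S_noncomm}

\subsection{Statement of the result}
The self-maps $w\mapsto2w$ and $w\mapsto2w+1$ of~$\UH$, with $h=\id$, show that for hyperbolic self-maps little can be expected from \eqref{EQ_semi} unless $\alpha$ and $\beta$ commute. Parabolic self-maps are much more rigid.

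\begin{theorem}\label{TH_noncomm}
Let $\varphi,\psi\in\Hol(\D)$ be parabolic with the same Denjoy\,--\,Wolff point. Suppose that \eqref{EQ_semi} holds, where $h$ is a non-constant holomorphic map of $\D$ into a Riemann surface~$X$, and $\alpha,\beta$ are arbitrary automorphisms of~$X$. Then exactly one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\varphi$ commutes with $\psi$, and $\alpha$ commutes with $\beta$;
\item $X$ can be identified with $\C$ or $\CE$ in such a way that $\alpha$ and $\beta$ become non-commuting affine maps, not both of which are Euclidean isometries.
\end{enumerate}
\end{theorem}

For instance, (i) always holds if $X$ is a hyperbolic surface, a torus, or the punctured plane. Alternative~(ii) does occur; see Example~\ref{EX_affine}.

\subsection{Proof}
If $\varphi$ and $\psi$ commute, then $\alpha\circ\beta=\beta\circ\alpha$ on the open set $h(\D)$, and hence on~$X$. In this case (i) holds and (ii) does not. Suppose now that $\varphi$ and $\psi$ do not commute. We have to prove~(ii). As before, we pass to $\UH$ and place the Denjoy\,--\,Wolff point at~$\infty$.

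Let $\widetilde X\in\{\D,\C,\CE\}$ be the universal cover of~$X$, and let $\tilde h:\UH\to\widetilde X$ be a lift of~$h$. There are lifts $\tilde\alpha,\tilde\beta$ of $\alpha,\beta$ such that $\tilde h\circ\varphi=\tilde\alpha\circ\tilde h$ and $\tilde h\circ\psi=\tilde\beta\circ\tilde h$. They are M\"obius transformations, and we write compositions of such maps as products. By Theorem~\ref{TH_lift}, $\tilde\alpha$ and $\tilde\beta$ do not commute.

Take $k,\chi,N,m,U,g$ from Proposition~\ref{PR_renorm} and Lemma~\ref{LM_pullback}, and put
$$
 \theta:=\tilde\alpha\tilde\beta^{k},\qquad\beta_n:=\theta^{-n}\tilde\beta\theta^{n}.
$$
Then $\tilde h\circ\chi=\theta\circ\tilde h$, and $\theta$ does not commute with~$\tilde\beta$. Applying $\tilde h$ to \eqref{EQ_pullback}, for $z\in U$ and $j\in\{0,1\}$ we obtain
\begin{equation}\label{EQ_Moebius}
 \beta_n\theta^{j}\big(\tilde h(z)\big)=\theta^{-m}\big(\tilde h(\zeta_n)\big)\to\theta^{j-m}\big(\tilde h(g(z))\big)\qquad\text{as }N\ni n\to\infty.
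\end{equation}
There are three points of $U$ at which both $\tilde h$ and $\tilde h\circ g$ take pairwise distinct values. Hence \eqref{EQ_Moebius} with $j=0$ shows that $\beta_n$ converges along $N$ to a M\"obius transformation~$\beta_\infty$. Comparing $j=0$ with $j=1$, we get $\beta_\infty\theta=\theta\beta_\infty$ on $\tilde h(U)$, and hence on~$\CE$. Let $T,B\in\mathrm{SL}_2(\C)$ represent $\theta$ and~$\tilde\beta$. The matrices $T^{-n}BT^n$, $n\in N$, are bounded.

Suppose that $\theta$ is conjugate to a rotation. Along a subsequence of~$N$, the powers $\theta^n$ converge to a M\"obius transformation $\kappa$ commuting with~$\theta$. Then $\tilde\beta=\kappa\beta_\infty\kappa^{-1}$ commutes with~$\theta$, a contradiction.

Suppose that $\theta$ is conjugate to a translation. The entries of $T^{-n}BT^n$ are then polynomials in~$n$. Being bounded on~$N$, they are constant. So $T^{-1}BT=B$, again a contradiction.

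Therefore, in a suitable coordinate on~$\CE$, we have $\theta(u)=\lambda u$ with $|\lambda|>1$. In this coordinate the lower left entry of $T^{-n}BT^n$ is $\lambda^n$ times that of~$B$, so it must vanish. Thus $\tilde\beta$ and $\tilde\alpha=\theta\tilde\beta^{-k}$ have a common fixed point in~$\CE$.

If $\widetilde X=\D$, then $\theta$ is a hyperbolic automorphism of~$\D$, and $\inf_{u\in\D}\rho(u,\theta(u))>0$. This is impossible, since
$$
 \rho\big(\tilde h(iy),\theta(\tilde h(iy))\big)\le\rho\big(iy,\chi(iy)\big)\to0\qquad\text{as }y\to+\infty.
$$
If $\widetilde X=\C$, then $\theta$ is an affine map with $|\theta'|\ne1$ which normalizes the covering group. This group is a discrete group of translations, so it must be trivial, and $X=\C$. If $\widetilde X=\CE$, then $X=\CE$, and we move the common fixed point to~$\infty$. In either case $\alpha$ and $\beta$ are non-commuting affine maps, and $\theta=\alpha\beta^k$ is not an isometry. This is~(ii).\qed

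\section{Appendix: Two examples}

The first example concerns the assumptions on $h$, $\alpha$ and $\beta$ in Theorem~\ref{TH_lift}.

\begin{example}\label{EX_affine}
With the principal branch of the logarithm, let
$$
 \varphi(w):=w+i\log2,\qquad\psi(w):=w+i\log(2+e^{iw}),\qquad w\in\UH.
$$
Both $\varphi-\id$ and $\psi-\id$ are bounded and have positive imaginary part. So $\varphi$ and $\psi$ are parabolic self-maps of $\UH$ with Denjoy\,--\,Wolff point~$\infty$. The function $u(w):=e^{-iw}$ satisfies
$$
 u\circ\varphi=2u,\qquad u\circ\psi=2u+1.
$$
Hence $u\circ\varphi\circ\psi=4u+2$ and $u\circ\psi\circ\varphi=4u+1$, so the self-maps do not commute. Nevertheless, \eqref{EQ_semi} holds in each of the following three ways.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Take $X:=\C$, $h:=u$, $\alpha(x):=2x$ and $\beta(x):=2x+1$. Only the commutativity of $\alpha$ and $\beta$ fails. This is alternative~(ii) of Theorem~\ref{TH_noncomm}.
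\item Take $X:=\C$, $h:=e^{2\pi iu}$ and $\alpha(x)=\beta(x):=x^2$. Only the injectivity fails.
\item Take $X:=\R$, $h:=\Im u$ and $\alpha(x)=\beta(x):=2x$. Only the discreteness of the fibres fails.
\end{enumerate}
\end{example}

The second example concerns the assumption on the fixed point.

\begin{example}\label{EX_tree}
We construct non-commuting parabolic self-maps $\varphi,\psi\in\Hol(\D)$ that have a common boundary fixed point and satisfy
\begin{equation}\label{EQ_23}
 h\circ\varphi=h+2,\qquad h\circ\psi=h+3
\end{equation}
with a locally univalent holomorphic function~$h$.

Let $R:=\C\setminus\{0,-2,-3,-4,\dots\}$, and let $h:\D\to R$ be a universal covering. Since $R+2\subset R$ and $R+3\subset R$, the two translations lift to self-maps $\varphi,\psi$ of $\D$ satisfying~\eqref{EQ_23}. We specify the lifts below.

The components of $R\cap\R$ are $I_0:=(0,+\infty)$, $I_1:=(-2,0)$ and $I_n:=(-n-1,-n)$ for $n\ge2$. We have $I_n+2\subset I_{A(n)}$ and $I_n+3\subset I_{B(n)}$, where the surjective maps $A,B:\N_0\to\N_0$ are given by
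$$
\begin{array}{c|cccccc}
 n&0&1&2&3&4&n\ge5\\\hline
 A(n)&0&0&1&1&2&n-2\\
 B(n)&0&0&0&1&1&n-3
\end{array}
$$
By symmetry, each $I_n$ is a complete hyperbolic geodesic of~$R$. Hence $h^{-1}(\R)$ is a locally finite union of disjoint complete geodesics of~$\D$, which we call \textsl{sides}. They cut $\D$ into \textsl{tiles}. Each tile is mapped by $h$ conformally onto $\UH$ or $-\UH$ and has exactly one side over each~$I_n$; we label that side by~$n$. Since every side separates~$\D$, the tiles and the sides are the vertices and the edges of a tree.

For a tile $T$ and a finite word $\omega$ in the alphabet~$\N_0$, let $T\cdot\omega$ be the tile reached from $T$ by crossing, in turn, the sides labelled by the letters of~$\omega$. In particular, $T\cdot nn=T$. The maps $\varphi$ and $\psi$ send tiles onto tiles and sides into sides. If $A$ and $B$ act on words letter by letter, then
$$
 \varphi(T\cdot\omega)=\varphi(T)\cdot A(\omega),\qquad\psi(T\cdot\omega)=\psi(T)\cdot B(\omega).
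$$

Fix a tile $T_0$ over $\UH$ and put $T_1:=T_0\cdot01$, another tile over~$\UH$. Choose the lifts so that $\varphi(T_0)=T_0$ and $\psi(T_1)=T_1$. Then $\varphi(T_1)=T_0\cdot00=T_0$ and $\psi(T_0)=\psi(T_1\cdot10)=T_1\cdot00=T_1$. Thus
$$
 \varphi\circ\psi(T_0)=T_0\ne T_1=\psi\circ\varphi(T_0),
$$
and the self-maps do not commute. By \eqref{EQ_23}, they have no fixed points in~$\D$. The restriction of $\varphi$ to $T_0$ is conformally conjugate to a real translation of~$\UH$, so $\inf_z\rho(z,\varphi(z))=0$ by the Schwarz\,--\,Pick Lemma. For a hyperbolic self-map this infimum is positive by~\eqref{EQ_JWC}. Hence $\varphi$ is parabolic, and the same argument applies to~$\psi$.

It remains to find a common boundary fixed point. A \textsl{branch} is one of the two components of the tree with one edge removed. The \textsl{depth} of a tile in a branch is its distance, in the tree, from the complement of the branch. Call a tile $T$ \textsl{good} for a branch $\mathcal B$ if $T$, $\varphi(T)$ and $\psi(T)$ all have depth at least $2$ in~$\mathcal B$.

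\medskip
\noindent\textbf{Claim.} \emph{If $T$ is good for $\mathcal B$, then there are a branch $\mathcal B'\subsetneq\mathcal B$ and a walk from $T$ to a tile good for $\mathcal B'$ such that the walk and its images under $\varphi$ and $\psi$ stay in~$\mathcal B$.}
\medskip

Assume the Claim for the moment. The tile $T_0$ is good for some branch $\mathcal B_1$: it suffices to remove an edge far from $T_0$ and~$T_1$. Applying the Claim repeatedly, we obtain branches $\mathcal B_1\supsetneq\mathcal B_2\supsetneq\cdots$ and an infinite walk. For each~$j$, this walk and its two images eventually stay in~$\mathcal B_j$.

The tiles and sides of $\mathcal B_j$ fill a hyperbolic half-plane~$D_j$. These half-planes are nested and bounded by distinct sides. By local finiteness, their hyperbolic distance from a fixed point outside $D_1$ tends to infinity. So their Euclidean diameters tend to~$0$, and their closures shrink to a point $\xi\in\partial\D$. Let $\Gamma$ be a path in $\D$ that runs through the consecutive tiles of the walk, crossing their common sides. Then $\Gamma$, $\varphi\circ\Gamma$ and $\psi\circ\Gamma$ all converge to~$\xi$. By Lindel\"of's Theorem, $\xi$ is a boundary fixed point of both $\varphi$ and~$\psi$.
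\end{example}

\begin{proof}[Proof of the Claim]
Say that a word is \textsl{of type} $\{s,t\}$ if it equals $(st)^K$ or $(ts)^K$ for some $K\in\N$. At each tile of a branch, exactly one edge decreases the depth. Hence, from any such tile, one of the words $(01)^K$, $(10)^K$ increases the depth at every step; we say that it \textsl{leads outwards}. A word $(nn)^K$ merely \textsl{oscillates} between a tile and one of its neighbours, and returns to the start. If the start has depth at least~$2$, this walk stays in the branch. From the table we read off the following facts.
\begin{itemize}
\item If $\omega$ is of type $\{0,1\}$, then both $A(\omega)$ and $B(\omega)$ oscillate.
\item If $\omega$ is of type $\{2,3\}$, then $A(\omega)$ oscillates, while $B(\omega)$ can be any word of type $\{0,1\}$.
\item If $\omega$ is of type $\{1,2\}$, then $B(\omega)$ oscillates, while $A(\omega)$ can be any word of type $\{0,1\}$.
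\end{itemize}

Choose an edge at $T$ with label $0$ or $1$ that increases the depth in~$\mathcal B$, and let $\mathcal B'\subsetneq\mathcal B$ be the branch behind it. Fix a tile $T^*$ of depth $2$ in~$\mathcal B'$. The required walk starts at $T$ and follows a word $\omega_0\omega_1\omega_2\omega_3\omega_4$. Its pieces are chosen in the order below, where $|\omega|$ denotes the length of~$\omega$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Since $A$ is surjective, choose $\omega_2$ so that $A(\omega_2)$ describes the shortest walk from $\varphi(T)$ to~$T^*$.
\item Choose $\omega_1$ of type $\{2,3\}$, with $|\omega_1|\ge|\omega_2|$, so that $B(\omega_1)$ leads outwards from $\psi(T)$ in~$\mathcal B$. Put $T^\sharp:=\psi(T)\cdot B(\omega_1\omega_2)$.
\item Since $B$ is surjective, choose $\omega_4$ so that $B(\omega_4)$ describes the shortest walk from $T^\sharp$ to~$T^*$.
\item Choose $\omega_3$ of type $\{1,2\}$, with $|\omega_3|\ge|\omega_4|$, so that $A(\omega_3)$ leads outwards from $T^*$ in~$\mathcal B'$.
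\item Choose $\omega_0$ of type $\{0,1\}$, with $|\omega_0|\ge|\omega_1\omega_2\omega_3\omega_4|+2$, whose first letter leads from $T$ into~$\mathcal B'$.
\end{enumerate}

The walk itself reaches depth $|\omega_0|$ in $\mathcal B'$ during~$\omega_0$, and it keeps depth at least $2$ in $\mathcal B'$ afterwards.

Its image under $\varphi$ oscillates at $\varphi(T)$ during $\omega_0\omega_1$, and then moves inside $\mathcal B$ to $T^*$ during~$\omega_2$. During $\omega_3\omega_4$ it keeps depth at least $2$ in~$\mathcal B'$, because $|\omega_3|\ge|\omega_4|$.

Its image under $\psi$ oscillates at $\psi(T)$ during~$\omega_0$. During $\omega_1\omega_2$ it keeps depth at least $2$ in~$\mathcal B$, because $|\omega_1|\ge|\omega_2|$, and arrives at~$T^\sharp$. It oscillates there during~$\omega_3$, and moves inside $\mathcal B$ to $T^*$ during~$\omega_4$.

Thus all three walks stay in $\mathcal B$ and end at depth at least $2$ in~$\mathcal B'$.
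\end{proof}

\begin{remark}
By Theorem~\ref{TH_lift}, at least one of the self-maps in Example~\ref{EX_tree} has infinite angular derivative at~$\xi$. The example does not decide whether regularity is still needed when the common boundary fixed point is assumed to be the Denjoy\,--\,Wolff point of one of the two self-maps.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abate} M.~Abate, \emph{Holomorphic dynamics on hyperbolic Riemann surfaces}, De Gruyter Studies in Mathematics 89, De Gruyter, Berlin, 2023.

\bibitem{ArosioBracci} L.~Arosio and F.~Bracci, \emph{Simultaneous models for commuting holomorphic self-maps of the ball}, Adv. Math. \textbf{321} (2017), 486--512.

\bibitem{BakerPom} I.N.~Baker and Ch.~Pommerenke, \emph{On the iteration of analytic functions in a halfplane II}, J. London Math. Soc. (2) \textbf{20} (1979), 255--258.

\bibitem{Beardon} A.F.~Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, New York, 1983.

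\bibitem{Behan} D.F.~Behan, \emph{Commuting analytic functions without fixed points}, Proc. Amer. Math. Soc. \textbf{37} (1973), 114--120.

\bibitem{BisiGentili} C.~Bisi and G.~Gentili, \emph{Commuting holomorphic maps and linear fractional models}, Complex Variables Theory Appl. \textbf{45} (2001), 47--71.

\bibitem{BPC} F.~Bracci and P.~Poggi-Corradini, \emph{On Valiron's theorem}, arXiv:math/0310440.

\bibitem{I} M.D.~Contreras, S.~D\'{\i}az-Madrigal and P.~Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps I: zero hyperbolic step}, arXiv:2508.02809.

\bibitem{II} M.D.~Contreras, S.~D\'{\i}az-Madrigal and P.~Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.

\bibitem{III} M.D.~Contreras, S.~D\'{\i}az-Madrigal and P.~Gumenyuk, \emph{On generalized embeddability of a non-elliptic self-map}, arXiv:2610.19225.

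\bibitem{Cowen81} C.C.~Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. \textbf{265} (1981), 69--95.

\bibitem{Cowen84} C.C.~Cowen, \emph{Commuting analytic functions}, Trans. Amer. Math. Soc. \textbf{283} (1984), 685--695.

\bibitem{Heins} M.H.~Heins, \emph{A generalization of the Aumann--Carath\'eodory ``Starrheitssatz''}, Duke Math. J. \textbf{8} (1941), 312--316.

\bibitem{PC} P.~Poggi-Corradini, \emph{Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 487--499.

\bibitem{PC-uniq} P.~Poggi-Corradini, \emph{On the uniqueness of classical semiconjugations for self-maps of the disk}, arXiv:math/0511584.

\bibitem{Pom79} Ch.~Pommerenke, \emph{On the iteration of analytic functions in a halfplane I}, J. London Math. Soc. (2) \textbf{19} (1979), 439--447.

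\bibitem{Valiron} G.~Valiron, \emph{Sur l'it\'eration des fonctions holomorphes dans un demi-plan}, Bull. Sci. Math. (2) \textbf{55} (1931), 105--128.

\end{thebibliography}

\end{document}
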